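\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\FX}{\F\langle X\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spn}{span}

\title{Efficient Noncommutative Polynomial Factorization\\ without Linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Arvind and Joglekar.
\begin{itemize}
\item[] A polynomial $f\in\F_q\langle x_1,\ldots,x_n\rangle$, presented by a noncommutative algebraic branching program of size $s$, can be factored into irreducibles in randomized time $\poly(s,n,\log q)$, with a branching program produced for each factor.

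\item[] Our algorithm computes inside the space of left derivatives of $f$, whose dimension is at most $s$. If the constant term of $f$ is nonzero, one call to R\'onyai's invariant subspace algorithm splits $f$ or shows it to be irreducible. If the constant term is zero, Gaussian elimination does the same. Higman linearization, Cohn's theory of linear matrices, matrix substitutions and field extensions are not needed.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a field $\F$ and noncommuting variables $X=\{x_1,\ldots,x_n\}$. We write $X^*$ for the set of words over $X$ and $\eps$ for the empty word. The free ring $R=\FX$ has $X^*$ as a basis, with words multiplied by concatenation. The coefficient of a word $w$ in $p\in R$ is denoted $p(w)$, so $p(\eps)$ is the constant term. The word $w$ \emph{occurs} in $p$ if $p(w)\neq0$. For $p\ne0$, the \emph{degree} $\deg p$ and the \emph{order} $\ord p$ are the lengths of a longest and of a shortest word occurring in $p$. Both are additive on products. We set $\deg 0=-\infty$.

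If $f=gh$, then $h$ is a \emph{right factor} of $f$. The factorization is \emph{nontrivial} if $g$ and $h$ both have positive degree, and a nonconstant polynomial without such a factorization is \emph{irreducible}. Factorizations into irreducibles need not be unique, and our task is to find one of them.

\subsection{Overview of the results}

We prove the main theorem of \cite{AJ22}, in its version for algebraic branching programs (ABPs) and including its deterministic form.

\begin{mainthm}
Let a nonconstant $f\in\F_q\langle X\rangle$ be given by an ABP of size $s$. In randomized time $\poly(s,n,\log q)$ one can compute ABPs for irreducible polynomials $f_1,\ldots,f_t$ with $f=f_1f_2\cdots f_t$. This can also be done in deterministic time $\poly(s,n,q)$.
\end{mainthm}

The proof in \cite{AJ22} replaces $f$ by a linear matrix and makes that matrix monic. It factors the matrix using Cohn's theory \cite{Coh06} and R\'onyai's algorithm \cite{Ron90}, and recovers the factors of $f$ by trivializing matrix relations. When $f$ vanishes on all scalars, it also substitutes matrices for the variables, relying on a bound from \cite{DM17}, and undoes the substitution with a lemma from \cite{HKV20}.

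Of these tools we keep only R\'onyai's algorithm. Let $\partial_xp$ be obtained from $p$ by keeping the words that begin with $x$ and erasing that first letter. Let $V_f$ be the span of $f$ and its iterated derivatives. The proof has three parts.

\begin{itemize}
\item \textbf{Common right factors.} Let $W$ be a subspace of $V_f$ and let $v$ be a shortest word occurring in $W$. Differentiating an element $p\in W$ with $p(v)=0$ preserves every common right factor of $W$. Once this operation produces nothing new, an element of least degree is itself a right factor of all of $W$.

\item \textbf{Nonzero constant term.} If $f(\eps)=1$, the maps $p\mapsto\partial_x(p-p(\eps)f)$ act on $V_f/\F f$, and a nontrivial invariant subspace exists exactly when $f$ is reducible. This criterion is due to \'Anh and Mantese \cite{AM24}. We give a short direct proof that also produces the two factors.

\item \textbf{Zero constant term.} If $f=gh$ and $f(\eps)=0$, then up to left--right symmetry $g(\eps)=0$. In that case $h$ is a common right factor of the polynomials $\partial_xf$, so the first part finds a factorization. This observation replaces the whole treatment of commutatively zero polynomials in \cite{AJ22}.
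\end{itemize}

Both factors come with representations of dimension at most $\dim V_f$, so sizes do not grow under recursion.

\subsection{Small finite fields}

We never search for a point at which $f$ is invertible, so the same algorithm serves for all $q$. Random bits are used only to factor univariate polynomials inside R\'onyai's algorithm. The deterministic bound therefore needs no further argument.

\subsection{Finite fields versus rationals}

Apart from the search for an invariant subspace, each step is linear algebra and is valid over every field. That search is also the obstacle over the rationals in \cite{AJ22} (see \cite{AJ23}), and we make no claim about the complexity of the rational case.

\subsection{Related research}

\noindent\textit{Algorithmic:}~ Homogeneous polynomials were treated by Arvind, Joglekar and Rattan \cite{AJR18}. For general polynomials, Caruso \cite{Car10}, following Davenport, reduces factorization to solving commutative polynomial equations. Schrempf \cite{Sch17} does so using minimal linear representations, and also suggests obtaining greatest common divisors by minimizing representations in the free field. The polynomial time bound, and the idea of obtaining it from R\'onyai's algorithm, are from \cite{AJ22}. Computing with $V_f$ is the classical minimization of weighted automata \cite{Sch61,BR11}, which appears for ABPs in \cite{Nis91,RS05}.
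\smallskip

\noindent\textit{Mathematical:}~ The derivatives $\partial_xp$ are Cohn's cofactors, and our division lemma is in the spirit of his weak algorithm \cite{Coh06}. Helton, Klep and Vol\v{c}i\v{c} \cite{HKV18} relate factors of $f$, for $f(\eps)\neq0$, to invariant subspaces in a minimal realization of $f^{-1}$.

The work closest to ours is that of \'Anh and Mantese \cite{AM24}. For $f(\eps)\ne0$ they introduce the operators $T_x$ of Section~\ref{sec:nonzero} and prove, using Leavitt algebras, that $f$ is irreducible if and only if the resulting module is simple. They also use such operators to divide polynomials and to compute a greatest common divisor, which in their definition has nonzero constant term. For polynomials without constant term they propose a change of variables, which cannot help for a polynomial such as $xy-yx$. What we add is the use of a shortest word in place of the constant term (Lemmas~\ref{lem:division} and~\ref{lem:closure}), the resulting solution of the case $f(\eps)=0$, and an elementary derivation of the Main Theorem. No result of \cite{AJ22} or \cite{AM24} is assumed.
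\smallskip

\noindent\textbf{Plan of the paper.}~ Section~\ref{sec:prelim} collects standard tools, and Section~\ref{sec:basic} proves three lemmas on right factors. Sections~\ref{sec:nonzero} and~\ref{sec:zero} treat the two cases, and the latter ends with the proof of the Main Theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Left derivatives}

For a word $u$ put $\partial_up=\sum_w p(uw)\,w$. Thus $p(u)=(\partial_up)(\eps)$, and $\partial_{ux}=\partial_x\partial_u$ for $x\in X$. Comparing coefficients gives
\begin{align}
p&=p(\eps)+\sum_{x\in X}x\,\partial_xp,\label{eq:expand}\\
\partial_x(ah)&=(\partial_xa)\,h+a(\eps)\,\partial_xh.\label{eq:product}
\end{align}
For $f\neq0$, let $V_f=\spn\{\partial_uf : u\in X^*\}$. This is the smallest subspace that contains $f$ and is invariant under all $\partial_x$. Its elements have degree at most $\deg f$. Differentiating along the prefixes of a longest word of $f$ gives elements of each degree $\deg f,\ldots,1,0$. Hence $1\in V_f$ and $\deg f<\dim V_f$.

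\subsection*{Algebraic branching programs and representations}

An ABP is a layered directed acyclic graph with one source and one sink, whose edges carry affine linear forms in $X$. It computes the sum, over all source-to-sink paths, of the ordered product of the labels on the path. Its size is the number of vertices.

A \emph{representation of dimension $r$} of $p\in R$ consists of a row vector $\alpha$, matrices $A_x\in\F^{r\times r}$ for $x\in X$, and a column vector $\beta$, such that
\[
p(y_1\cdots y_k)=\alpha A_{y_1}\cdots A_{y_k}\beta\qquad\text{for all }k\ge0\text{ and }y_1,\ldots,y_k\in X.
\]
Let $p^{\rev}$ be $p$ with every word written backwards. Then $(gh)^{\rev}=h^{\rev}g^{\rev}$, and $(\beta^T,A_x^T,\alpha^T)$ is a representation of $p^{\rev}$.

The next lemma is standard \cite{Sch61,BR11}. A proof is included in the appendix.

\begin{lemma}\label{lem:standard}
Each of the following can be done deterministically with polynomially many field operations.
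\begin{enumerate}
\item Convert an ABP of size $s$ into a representation of dimension $s$, and convert a representation of dimension $r$ of a nonconstant polynomial into an ABP of size $O(r^2)$.
\item Given a representation of dimension $r$ of $f\neq0$, compute \emph{coordinates} on $V_f$: the coordinate vector of $f$, and the matrices of the maps $\partial_x$ and $p\mapsto p(\eps)$, in some basis of $V_f$. Moreover, $\dim V_f\le r$.
\item Given a nonzero subspace $W\subseteq V_f$ in these coordinates, find a nonzero element of $W$ of least degree, together with its degree, and find a shortest word that occurs in some element of $W$.
\end{enumerate}
\end{lemma}

Subspaces and elements of $V_f$ are always handled in these coordinates. Since $p(w)=(\partial_wp)(\eps)$, the coordinates give the linear functional $p\mapsto p(w)$ for any given word $w$. They also give a representation of dimension $\dim V_f$ for every $p\in V_f$.

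\subsection*{Invariant subspaces}

\begin{theorem}[R\'onyai \cite{Ron90}]\label{thm:ronyai}
Given $n$ matrices in $\F_q^{m\times m}$, one can find a subspace other than $0$ and $\F_q^m$ that is invariant under all of them, or decide that there is none. This takes expected time $\poly(n,m,\log q)$ with a Las Vegas algorithm, and time $\poly(n,m,q)$ with a deterministic one.
\end{theorem}

\section{Some Basic Results}\label{sec:basic}

Throughout this section $f$ is a nonzero polynomial.

\begin{lemma}\label{lem:inside}
Every right factor of $f$ lies in $V_f$.
\end{lemma}

\begin{proof}
Let $f=gh$ and let $u$ be a longest word occurring in $g$. For each word $w$, only prefixes of $u$ in $g$ can contribute to $f(uw)$. Hence
\[
\partial_uf=Nh,\qquad\text{where } N=\sum_{u=u'u''}g(u')\,\partial_{u''}.
\]
The operator $N$ is the nonzero scalar $g(u)$ plus an operator that lowers degree, so it is injective on $R$. It maps the finite-dimensional space $V_f$ into itself, and hence onto itself. As $Nh\in V_f$, injectivity gives $h\in V_f$.
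\end{proof}

\begin{definition}
A \emph{pivot} of a nonzero subspace $W\subseteq V_f$ is a shortest word among those occurring in elements of $W$. The subspace $W$ is \emph{closed} at the pivot $v$ if
\[
p\in W\text{ and }p(v)=0\quad\Longrightarrow\quad\partial_xp\in W\text{ for all }x\in X.
\]
\end{definition}

\begin{lemma}[Division]\label{lem:division}
Let $W\subseteq V_f$ be closed at a pivot $v$, and let $h$ be a nonzero element of $W$ of least degree. Then $W\subseteq Rh$. If $f\in W$, we can compute in deterministic polynomial time representations of dimension at most $\dim V_f$ for $h$ and for the polynomial $g$ with $f=gh$.
\end{lemma}

\begin{proof}
Suppose $p\in W$ and $p(v)=0$. Then $p(\eps)=0$, because either $v=\eps$ or $\eps$ occurs in no element of $W$. By \eqref{eq:expand} and closedness,
\begin{equation}\label{eq:step}
p=\sum_x x\,\partial_xp,\qquad\text{with every }\partial_xp\in W.
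\end{equation}
It follows that $h(v)\ne0$, since otherwise some $\partial_xh$ would be a nonzero element of $W$ of smaller degree. We may scale $h$ so that $h(v)=1$.

Define linear maps $S_x:W\to W$ by $S_xp=\partial_x(p-p(v)h)$. Applying \eqref{eq:step} to $p-p(v)h$ gives
\[
p=p(v)\,h+\sum_x x\,S_xp\qquad\text{for every }p\in W.
\]
For $p\ne0$ we have $\deg h\le\deg p$, so $\deg S_xp<\deg p$. Repeated substitution of this identity into itself therefore terminates, and it yields $p=gh$ with
\[
g(y_1\cdots y_k)=(S_{y_k}\cdots S_{y_1}p)(v).
\]
Written in a basis of $W$, this formula is a representation of $g$ of dimension $\dim W$. Take $p=f$. The polynomial $h$ has a representation of dimension $\dim V_f$ because $h\in V_f$.
\end{proof}

\begin{lemma}[Closure]\label{lem:closure}
Given a nonzero subspace $W_0\subseteq V_f$, we can compute in deterministic polynomial time a subspace $W$ with $W_0\subseteq W\subseteq V_f$, and a pivot at which $W$ is closed, such that for every $h\in R$,
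\[
W_0\subseteq Rh\quad\Longrightarrow\quad W\subseteq Rh.
\]
\end{lemma}

\begin{proof}
Start with $W=W_0$. In each round find a pivot $v$ of $W$ and replace $W$ by
\[
W+\sum_x\partial_x\{p\in W: p(v)=0\}.
\]
Within $\dim V_f$ rounds there is one that leaves $W$ unchanged, and then $W$ is closed at $v$.

We check that a round preserves the inclusion $W\subseteq Rh$. Let $p=ah\in W$ with $p(v)=0$. By \eqref{eq:product}, it suffices to show that $a(\eps)=0$.

Suppose $a(\eps)\neq0$. Then $\ord p=\ord h$, which is the least order possible in $Rh$, so $|v|=\ord h$. Thus no proper suffix of $v$ occurs in $h$, and
\[
(bh)(v)=b(\eps)\,h(v)\qquad\text{for all }b\in R.
\]
Since $v$ occurs in some element of $W\subseteq Rh$, we get $h(v)\ne0$. But then $p(v)=a(\eps)h(v)\neq0$, a contradiction.
\end{proof}

\section{Polynomial factorization: nonzero constant term}\label{sec:nonzero}

The Main Theorem will follow by recursion from an algorithm for a single split.

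\begin{problem}[\textsc{Split}]\hfill\\
\textbf{Input:} A representation of dimension $r$ of a nonconstant $f\in R$.\\
\textbf{Output:} Representations of dimension at most $r$ of $g$ and $h$, where $f=gh$ is a nontrivial factorization, or the answer ``irreducible'' if there is none.
\end{problem}

In this section $f(\eps)\ne0$. A scalar can be absorbed into $g$, so we assume $f(\eps)=1$. Following \cite{AM24}, define
\[
T_x:V_f\to V_f,\qquad T_xp=\partial_x\bigl(p-p(\eps)f\bigr)\qquad(x\in X).
\]
Call a subspace $W$ a \emph{witness} if it is invariant under all $T_x$ and $\F f\subsetneq W\subsetneq V_f$. Since $T_xf=0$, the $T_x$ act on $V_f/\F f$. The witnesses are precisely the preimages of the nontrivial invariant subspaces of this quotient.

\begin{lemma}\label{lem:witness}
Let $f$ be nonconstant with $f(\eps)=1$.
\begin{enumerate}
\item If $f$ is reducible, then a witness exists.
\item Every witness $W$ is closed at the pivot $\eps$, and a nonzero $h\in W$ of least degree satisfies $0<\deg h<\deg f$.
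\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f=gh$ be nontrivial and put $W=V_f\cap Rh$. This space contains $f$, contains $h\notin\F f$ by Lemma~\ref{lem:inside}, and does not contain $1\in V_f$. So $\F f\subsetneq W\subsetneq V_f$.

For $p\in W$ write $p-p(\eps)f=ah$. The left side has zero constant term and $h(\eps)\neq0$, so $a(\eps)=0$. By \eqref{eq:product}, $T_xp=(\partial_xa)h$, which lies in $W$.

(2) The word $\eps$ is a pivot because $f\in W$. Also $W$ is closed at $\eps$, because $\partial_xp=T_xp$ whenever $p(\eps)=0$. Hence $W\subseteq Rh$ by Lemma~\ref{lem:division}.

If $\deg h=\deg f$, then comparing degrees gives $W=\F h$, contradicting $\dim W\ge2$. If $\deg h=0$, then $1\in W$, and so $\partial_xf=-T_x1\in W$. Therefore $\partial_xp=T_xp+p(\eps)\partial_xf\in W$ for all $p\in W$ and $x\in X$. As $f\in W$, this forces $W=V_f$, again a contradiction.
\end{proof}

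\begin{theorem}\label{thm:nonzero}
Over $\F_q$, \textsc{Split} for inputs with $f(\eps)\neq0$ is solvable in deterministic polynomial time together with one call to Theorem~\ref{thm:ronyai}, on $n$ matrices of dimension less than $r$.
\end{theorem}

\begin{proof}
Compute coordinates on $V_f$ and apply Theorem~\ref{thm:ronyai} to the maps $T_x$ on $V_f/\F f$. If there is no witness, then $f$ is irreducible by Lemma~\ref{lem:witness}(1). Otherwise apply Lemma~\ref{lem:division} to the witness found. This gives $f=gh$ with representations of dimension at most $\dim V_f\le r$, and the factorization is nontrivial by Lemma~\ref{lem:witness}(2).
\end{proof}

\section{Polynomial factorization: zero constant term}\label{sec:zero}

This case includes every polynomial that vanishes on all scalars.

\begin{theorem}\label{thm:zero}
Over any field, \textsc{Split} for inputs with $f(\eps)=0$ is solvable deterministically with polynomially many field operations.
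\end{theorem}

\begin{proof}
Consider the following procedure.
\begin{enumerate}
\item Apply Lemma~\ref{lem:closure} to $W_0=\spn\{f,\partial_{x_1}f,\ldots,\partial_{x_n}f\}$, obtaining $W$.
\item Apply Lemma~\ref{lem:division} to $W$, obtaining $f=gh$ with $h\in W$ of least degree.
\item Succeed if $\deg h>0$.
\end{enumerate}
Some $\partial_xf$ is nonzero, so $\deg h<\deg f$ in all cases. A successful run thus gives a nontrivial factorization, with representations of dimension at most $r$.

Run the procedure on $f$ and on $f^{\rev}$. A factorization of $f^{\rev}$ gives one of $f$ by reversal, with the same dimensions. If both runs fail, answer ``irreducible''.

To justify this answer, let $f=ab$ be a nontrivial factorization. Then $a(\eps)b(\eps)=0$. If $a(\eps)=0$, then $\partial_xf=(\partial_xa)b$ for all $x$ by \eqref{eq:product}, so $W_0\subseteq Rb$. By Lemma~\ref{lem:closure}, $h\in Rb$. Hence $\deg h\ge\deg b>0$ and the run on $f$ succeeds. If $b(\eps)=0$, the same argument applies to $f^{\rev}=b^{\rev}a^{\rev}$.
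\end{proof}

\begin{example}
The polynomial $f=(xy-yx)(1+y)$ vanishes on all scalars. Here $W_0$ is spanned by $f$, $y(1+y)$ and $x(1+y)$, and the word $x$ is a pivot. Since $x$ does not occur in $y(1+y)$, the first round adds $\partial_y\bigl(y(1+y)\bigr)=1+y$. The enlarged space is closed at $\eps$, and its element of least degree is the factor $1+y$.
\end{example}

\subsection{Complete factorization over large and small finite fields}

\begin{proof}[Proof of the Main Theorem]
Convert the ABP for $f$ into a representation of dimension $s$. Solve \textsc{Split} by Theorem~\ref{thm:nonzero} or Theorem~\ref{thm:zero}, according to the constant term, and recurse on the two factors until every factor is irreducible.

By the specification of \textsc{Split}, every polynomial in the recursion has a representation of dimension at most $s$. The recursion tree has at most $\deg f<s$ leaves, so there are fewer than $2s$ calls. Finally, convert the leaves, from left to right, into ABPs of size $O(s^2)$.

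In total we use $\poly(s,n)$ operations in $\F_q$ and fewer than $2s$ calls to Theorem~\ref{thm:ronyai}, each on $n$ matrices of dimension less than $s$. The Las Vegas version of that theorem gives an algorithm that is always correct and has expected running time $\poly(s,n,\log q)$. The deterministic version gives running time $\poly(s,n,q)$.
\end{proof}

\section{Concluding Remarks}

The polynomials that need the most machinery in \cite{AJ22}, namely those vanishing on all scalars, can be split by linear algebra alone. The invariant subspaces that remain to be found belong to special tuples: each $T_x$ differs from the nilpotent map $\partial_x$ by a map of rank at most one. It would be interesting to exploit this structure over the rationals. Our method does not extend to general arithmetic circuits, for which $\dim V_f$ can be exponential in the circuit size.

\appendix
\section{Appendix: proof of Lemma~\ref{lem:standard}}

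We prove the parts in the order (2), (1), (3), and write $A_w=A_{y_1}\cdots A_{y_k}$ for $w=y_1\cdots y_k$.
\medskip

\noindent(2) Compute $U=\spn\{\alpha A_w : w\in X^*\}$ by starting from $\alpha$ and multiplying by the $A_x$ until the span stops growing. This takes at most $r$ rounds. Compute $U'=\spn\{A_w\beta : w\in X^*\}$ in the same way. The linear map $a\mapsto\sum_w(aA_w\beta)\,w$ sends $\alpha A_u$ to $\partial_uf$. It therefore maps $U$ onto $V_f$, with kernel $K=\{a\in U: aU'=0\}$. Under the isomorphism $U/K\cong V_f$, the polynomial $f$ is the class of $\alpha$, the map $\partial_x$ is $a\mapsto aA_x$, and the constant term is $a\mapsto a\beta$.
\medskip

\noindent(1) Number the vertices of the ABP layer by layer, from the source $1$ to the sink $s$. The matrix of edge labels $B_0+\sum_xB_xx$ is strictly upper triangular. Put $C=\sum_{j\ge0}B_0^j=(I-B_0)^{-1}$. The coefficient of $y_1\cdots y_k$ in the computed polynomial is $e_1^TCB_{y_1}C\cdots B_{y_k}Ce_s$. So take $\alpha=e_1^TC$, $A_x=B_xC$ and $\beta=e_s$.

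Conversely, a polynomial $p\neq0$ with a representation of dimension $r$ has $\deg p<\dim V_p\le r$. With $M=\sum_xA_xx$,
\[
p=\sum_{k=0}^{r-1}\alpha M^k\beta=
\begin{pmatrix}\alpha&0\end{pmatrix}
\begin{pmatrix}M&\beta\\0&1\end{pmatrix}^{r}
\begin{pmatrix}0\\1\end{pmatrix}.
\]
This product of matrices with affine entries is an ABP with $O(r)$ layers of width at most $r+1$.
\medskip

\noindent(3) Let $D_j$ consist of the elements of $V_f$ of degree less than $j$. Let $Z_j$ consist of those in which no word of length less than $j$ occurs. Then $D_0=0$ and $Z_0=V_f$, and by \eqref{eq:expand},
\[
D_{j+1}=\{p\in V_f:\partial_xp\in D_j\text{ for all }x\},\qquad
Z_{j+1}=\{p\in V_f: p(\eps)=0,\ \partial_xp\in Z_j\text{ for all }x\}.
\]
We compute these subspaces by solving linear equations, up to $j=\dim V_f$, where $D_j=V_f$ and $Z_j=0$.

For the least $j$ with $W\cap D_{j+1}\neq0$, any nonzero element of this intersection has least degree in $W$, and its degree is $j$.

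For the largest $j$ with $W\subseteq Z_j$, choose $p\in W\setminus Z_{j+1}$. It has order $j$, the least order in $W$. If $j>0$, some $\partial_xp$ lies outside $Z_j$ and so has order $j-1$. Record this letter $x$ and continue with $\partial_xp$. After $j$ steps the recorded letters spell a word of length $j$ that occurs in $p$. \qed

\end{document}
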